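\documentclass{amsart}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}

\title{Essential state surfaces via reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ozawa's theorem that the state surface of an adequate and homogeneous state is $\pi_1$-essential.
A path pushed off the surface spells a word as it crosses the projection sphere, and after one change of spine, the letters coming from an end block of the state graph never cancel.
The proof needs neither the loop theorem nor any theorem on checkerboard surfaces or Murasugi sums.
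\end{abstract}

\maketitle

\section{Introduction}
In 1956, Aumann \cite{A} showed that the checkerboard surfaces of a reduced prime alternating knot diagram are $\pi_1$-essential, and in 1983, Gabai \cite{G} showed that a Murasugi sum of incompressible Seifert surfaces is incompressible.
In 2006, Ozawa \cite{O} extended the second result to nonorientable surfaces and combined it with the first to prove that every adequate and homogeneous state has a $\pi_1$-essential state surface.
In this paper, we prove Ozawa's theorem directly, by checking that certain words in a free group are reduced.
The check is a single induction, which starts from a diagram without crossings and treats compressions and boundary compressions together.

All surfaces and maps are taken to be tame.
We use the block decomposition of a graph \cite{D} and the standard consequence of van Kampen's theorem stated at the beginning of Section 4.
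Section 2 defines the words, states the results and compares the proof with earlier ones.
Section 3 contains three lemmas, the last of which is the induction.
The theorems are deduced in Section 4, and Section 5 lists two problems.

\section{Definitions, Examples and Results}

Let $D$ be a connected diagram of a knot or link $K$ on a sphere $S^2\subset S^3$, and let $B_+$ and $B_-$ be the balls above and below $S^2$.
A {\em state} $\sigma$ chooses one of the two smoothings, $+$ or $-$, at each crossing.
Smoothing turns $D$ into disjoint {\em loops}.
We record each crossing by a signed {\em segment} joining the two arcs which replaced it.
The union $H$ of the loops and segments is connected, and the components of $S^2-H$ are called {\em faces}.

The {\em state graph} $G_\sigma$ has the loops as vertices and the segments as edges.
Its {\em blocks} are its maximal connected subgraphs without a cut vertex.
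The diagram is {\em $\sigma$-adequate} if no segment has both ends on one loop, and {\em $\sigma$-homogeneous} if any two segments in one block have the same sign.

The {\em state surface} $F_\sigma$ is made of disjoint disks properly embedded in $B_-$, one bounded by each loop, and a half twisted band along each segment.
In local coordinates in which $B_+$ is $\{z\ge 0\}$ and a segment of sign $\eta=\pm1$ is $[0,1]\times\{(0,0)\}$, with the positive $y$-axis to its left, the band is
\begin{equation}\label{band}
\{(t,\ s\cos\pi t,\ -\eta s\sin\pi t) : 0\le t\le 1,\ |s|\le\varepsilon\}.
\end{equation}
This does not depend on the direction of the segment.
Which smoothing is called $+$ is immaterial for our hypotheses.
Note that $\partial F_\sigma=K$ and $F_\sigma\cap S^2=H$.

Let $W$ be the free group on the set of faces.
We define a graph $\Gamma$ whose edges carry words in $W$.
Each loop has two sides in $S^2$, and these sides are the vertices of $\Gamma$.
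Each segment gives two distinct edges, one for each direction.
A segment $e$ directed from a loop $k$ to a loop $k'$ is an edge from the side of $k$ facing away from $e$ to the side of $k'$ facing $e$, and its word is
\[
w(e)=g(e)f(e)^{-1}.
\]
Here $g(e)$ is the face across $k$ from the initial point of $e$, and $f(e)$ is the face on the left of $e$ if the sign is $+$, and on the right if it is $-$.
See Figure \ref{edge}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}
\draw[thick] (0,-0.9)--(0,0.9) node[above]{$k$};
\draw[thick] (3,-0.9)--(3,0.9) node[above]{$k'$};
\draw[->] (0,0)--(1.55,0);
\draw (1.55,0)--(3,0);
\node at (1.5,-0.3){$e$};
\node at (-0.7,0){$g(e)$};
\node at (1.5,0.5){$f(e)$};
\end{tikzpicture}
\end{center}
\caption{The two faces attached to a directed segment of sign $+$}
\label{edge}
\end{figure}

We enlarge $\Gamma$ to a graph $\widehat\Gamma$ by adding a {\em meridian edge} $m_x$ for each point $x$ of a loop which is not an end of a segment.
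It joins the two sides of that loop.
Its word is $gf^{-1}$, where $g$ and $f$ are the faces at $x$ on its initial and terminal sides.

The word of a path is the product of the words of its edges, where an edge run backwards contributes the inverse word.
A path is {\em reduced} if no edge in it is immediately followed by the same edge run in the opposite direction.

\begin{example}
Suppose that $H$ consists of two loops and two segments $a,b$, both directed from the first loop to the second.
Let $p=f(a)$ and $q$ be the two faces between the loops, and put $g=g(a)=g(b)$.
If the signs agree, then $F_\sigma$ is a Hopf band and $w(ab^{-1})=gp^{-1}qg^{-1}\ne1$.
If they differ, then $F_\sigma$ is a compressible annulus and $w(ab^{-1})=1$.
\end{example}

\begin{example}
Suppose that $H$ consists of one loop and one segment.
Then $F_\sigma$ is a M\"obius band bounded by the trivial knot.
Its boundary compressibility appears as an edge of $\Gamma$ with the same ends and the same word as a meridian edge.
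\end{example}

We regard a spanning surface $F$ also as a properly embedded surface in the exterior $E(K)$.
It is {\em $\pi_1$-injective} if $\pi_1(F)\to\pi_1(E(K))$ is injective.
It is {\em $\partial$-$\pi_1$-injective} if every path in $F$ with ends in $\partial F$ which is homotopic in $E(K)$ into $\partial E(K)$ is homotopic in $F$ into $\partial F$; homotopies of paths always fix the ends.
Equivalently, $\pi_1(F,\partial F)\to\pi_1(E(K),\partial E(K))$ is injective for all base points.
It is {\em $\pi_1$-essential} if it has both properties and is not $\partial$-parallel.

\begin{theorem}[{Ozawa \cite[Theorem 2.8]{O}}]\label{main}
Let $\sigma$ be a state for which $D$ is $\sigma$-adequate and $\sigma$-homogeneous.
Then $F_\sigma$ is $\pi_1$-essential.
\end{theorem}

Ozawa remarks that the disks need not all lie in $B_-$.
Our proof gives this as well.

\begin{theorem}[\cite{O}]\label{layer}
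Theorem \ref{main} remains true if the disk of each loop is placed in $B_+$ or in $B_-$ at will.
\end{theorem}

\begin{remark}
We compare the proof with earlier work.
\begin{enumerate}
\item Ozawa quotes the checkerboard case and proves his Murasugi sum theorem \cite[Lemma 3.4]{O} by studying a compressing disk in minimal position.
Kindred \cite[Theorem 4.1]{K} strengthens that theorem by a count on such a disk.
Futer--Kalfagianni--Purcell \cite[Chapters 2 and 3]{FKP} prove that state surfaces are essential by normal surface theory in an ideal polyhedral decomposition.
All of these pass through the loop theorem.
We keep the induction on blocks from Cromwell \cite{C} and Ozawa, but no compressing disk appears, and the checkerboard case is just the first step of the induction.
We do not reprove the theorem on arbitrary Murasugi sums.
\item Reading words from the regions of a diagram goes back to Dehn's presentation, whose small cancellation property for prime alternating knots was found by Weinbaum \cite{W}.
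Such words are used to detect fibered state surfaces in \cite{GNS} and \cite{GP}.
In particular, the left and right rule for $f(e)$ appears for orientable checkerboard surfaces in \cite[Section 4]{GP}.
\item Stallings \cite{S1} used free products to study plumbings of fiber surfaces.
The edge slide in Lemma \ref{key} was suggested by his folding of graphs \cite{S2}, and is an algebraic counterpart of following a ``tentacle'' of \cite{FKP} one step upstream.
\end{enumerate}
\end{remark}

\section{Lemmas}

Let $N$ be an $I$-bundle neighbourhood of $F_\sigma$ in $E(K)$, let $M$ be the closure of $E(K)-N$, and let $\widetilde F=M\cap N$ be the associated double cover of $F_\sigma$.
A meridian circle of $\partial E(K)$ consists of a fiber of $N$ and an arc in $M$, which we call a {\em meridian arc}.

\begin{lemma}\label{words}
The graph $\Gamma$ embeds in $\widetilde F$ as a deformation retract.
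The embedding extends to a map $\widehat\Gamma\to M$ which sends $m_x$ to a meridian arc near $x$, prolonged at both ends within $\widetilde F$.
A closed path in $\widehat\Gamma$ which is null-homotopic in $M$ has word $1$.
\end{lemma}

\begin{proof}
The faces are the components of a two-sided surface which is a closed subset of $S^3-F_\sigma$.
Given a path in $S^3-F_\sigma$ transverse to them, write $h$ when it goes up through a face $h$ and $h^{-1}$ when it goes down.
The resulting element of $W$ is a homotopy invariant of the path.
So it suffices to realize each edge by a path which spells its word.

The surface $\widetilde F$ consists of two copies of each disk and two copies of each band.
The copies of a disk correspond to the sides of its loop, and we put a vertex on each, below $S^2$.
For a directed segment $e$, push the core of the band \eqref{band} in the normal direction $(0,\eta\sin\pi t,\cos\pi t)$, and join its ends to the vertices along the copies of the disks.
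This path climbs the side of the first disk facing away from $e$, goes up through $g(e)$, and passes over the loop onto the top of the band.
It then follows the twist down through $f(e)$, and arrives under the band on the side of the second disk facing $e$.
The other direction of the segment gives the other copy of the band, so we obtain a spine of $\widetilde F$.
Finally, $m_x$ goes up through one face at $x$, over $K$, and down through the other.
\end{proof}

From now on, $D$ is $\sigma$-adequate and $\sigma$-homogeneous.

Let $G_0$ be a block with at least one edge, and $H_0\subset H$ the union of its loops and segments.
The segments of $G_0$ all lie on one side of any loop $k$ of $G_0$.
Otherwise, by adequacy, there would be loops of $G_0$ on both sides, and $k$ would be a cut vertex of $G_0$.
We denote this side by $k^{\In}$, the other side by $k^{\Out}$, and the open disk in $S^2$ on the side $k^{\Out}$ by $\Delta_k$.
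The components of $S^2-H_0$ other than the disks $\Delta_k$ are called the {\em regions} of $G_0$.
For a directed segment $e$ of $G_0$, let $r(e)$ be the region containing $f(e)$.

\begin{lemma}\label{corner}
For each loop $k$ of $G_0$, the map $e\mapsto r(e)$ is a bijection from the directed segments of $G_0$ leaving $k$ to the regions adjacent to $k$.
The same holds for those entering $k$.
\end{lemma}

\begin{proof}
The segments of $G_0$ divide $k$ into arcs.
If two of these arcs were adjacent to the same region, we could join them through that region and through $\Delta_k$ to form a simple closed curve.
This curve would meet $H_0$ only in $k$ and have segments of $G_0$, hence other loops of $G_0$, on both sides.
Since $k$ is not a cut vertex of $G_0$, the arcs therefore correspond bijectively to the regions adjacent to $k$.

By homogeneity, $r(e)$ lies on the same hand of $e$ for all $e$, say on the left.
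Each arc is immediately to the left of exactly one segment leaving $k$ and of exactly one segment entering $k$.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(a)] A reduced closed path in $\Gamma$ with word $1$ is empty.
\item[(b)] A closed path made of one meridian edge and a path in $\Gamma$ does not have word $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of segments.
If there is none, then $\Gamma$ consists of two isolated vertices, which are the ends of every meridian edge, and there is nothing to prove.

Otherwise, choose an end block of $G_\sigma$, that is, a block $G_0$ with a loop $l$ such that the other loops of $G_0$ meet only segments of $G_0$.
Below, $k$ always denotes one of these other loops.
Deleting $H_0-l$ from $H$ leaves the union $H_1$ of the loops and segments of a smaller connected diagram, which is again adequate and homogeneous.
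Thus (a) and (b) hold for its graphs $\Gamma_1\subset\widehat\Gamma_1$, with words $w_1$ in its free group $W_1$.
Since $H_0-l$ is connected, it lies in a single face $f_0$ of $H_1$.

Call an edge of $\widehat\Gamma$ {\em old} if it is also an edge of $\widehat\Gamma_1$, and {\em new} if it is a directed segment of $G_0$.
The remaining edges are the meridian edges on the loops $k$.
Every new edge $e$ runs from an out-vertex to an in-vertex of $G_0$.
If $e$ leaves $l$, let $\mu_e$ be the meridian edge of $\widehat\Gamma_1$ from $l^{\Out}$ to $l^{\In}$ at the initial point of $e$.
Otherwise, let $\mu_e$ be the empty path at $l^{\In}$.

\smallskip
{\em Step 1: Separating the letters of $G_0$.}
Let $R$ be the free group on the regions of $G_0$.
For a face $h$ of $H$, let $\bar h$ be the face of $H_1$ containing it, and let $\rho(h)\in R$ be the region containing it, or $1$ if there is none.
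Apply to all words the homomorphism
\[
W\to R*W_1,\qquad h\mapsto\rho(h)\,\bar h.
\]
Read cyclically, the word of a closed path is a product of pairs $h^{-1}h'$, where $h$ and $h'$ are adjacent to the loop which the path is passing.
If that loop is not in $G_0$, then it misses $H_0$, so $\rho(h)=\rho(h')$ and these two factors cancel.
We may therefore omit the factors $\rho$ at all such loops.
The edges then carry the following {\em labels} in $R*W_1$, and a closed path with word $1$ has label $1$.
\begin{itemize}
\item A new edge $e$ has label $\overline{g(e)}\,f_0^{-1}r(e)^{-1}=w_1(\mu_e)\,r(e)^{-1}$, because $\overline{g(e)}=f_0$ unless $e$ leaves $l$.
\item A meridian edge from $k^{\Out}$ to $k^{\In}$ has label $r^{-1}$ for some region $r$.
\item An old edge has its word in $W_1$ as label, with one extra letter for each end at $l^{\In}$.
This letter is $r$ in front for an initial end and $r^{-1}$ at the back for a terminal end, where $r$ is a region adjacent to $l$ depending on the end.
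\end{itemize}

\smallskip
{\em Step 2: Sliding the old edges.}
For each region $r$ adjacent to $l$, Lemma \ref{corner} gives a new edge $e_r$ ending at $l^{\In}$ with $r(e_r)=r$.
By adequacy it starts at some $k^{\Out}$, so its label is $r^{-1}$.
Slide each end of an old edge at $l^{\In}$ back along $e_r$, where $r$ is the region of its extra letter.
Thus an old edge $d$ leaving $l^{\In}$ is replaced by an edge representing $e_rd$, and similarly at terminal ends.
This removes all extra letters.

Let $\Lambda\subset\widehat\Lambda$ be the graphs obtained from $\Gamma\subset\widehat\Gamma$.
Sliding is a homotopy equivalence of pairs which preserves the label of a path and the number of meridian edges in it.
So it suffices to prove (a) and (b) for labels of paths in $\widehat\Lambda$.
In $\widehat\Lambda$, no old edge meets an in-vertex of $G_0$.
Moreover, if we read every $k^{\Out}$ as $l^{\In}$, then a path $\delta$ of old edges is a path in $\widehat\Gamma_1$ with the same sequence of edges, and its label is $w_1(\delta)$.

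\smallskip
{\em Step 3: No cancellation.}
Each new edge contributes one letter of $R$ to a label, and old edges contribute none.

\begin{claim}\label{survive}
When the label of a reduced path $\gamma$ in $\Lambda$ is freely reduced, no letter of $R$ cancels.
\end{claim}

\begin{proof}
Otherwise, two successive letters of $R$ are mutually inverse, and the element of $W_1$ between them is $1$.
They come from a subpath $e\,\delta\,e'^{-1}$ or $e^{-1}\delta\,e'$ of $\gamma$, where $e$ and $e'$ are new, $r(e)=r(e')$, and $\delta$ consists of old edges.
We show that $e=e'$ and $\delta$ is empty, which is impossible since $\gamma$ is reduced.

In the first case, $\delta$ starts at an in-vertex and so is empty.
Then $e$ and $e'$ enter the same loop, and $e=e'$ by Lemma \ref{corner}.

In the second case, the element between the two letters is the word of the closed path $\mu_e^{-1}\delta\,\mu_{e'}$ in $\widehat\Gamma_1$.
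By (b) for $H_1$, either both or neither of $e$ and $e'$ leave $l$.
If neither does, then $\delta$ is empty by (a) for $H_1$.
Either way, $e$ and $e'$ leave the same loop, and $e=e'$ by Lemma \ref{corner}.
Hence $\delta$ is closed and $w_1(\delta)=1$, so $\delta$ is empty by (a) for $H_1$.
\end{proof}

By Claim \ref{survive}, a reduced closed path in $\Lambda$ with label $1$ consists of old edges, and it is empty by (a) for $H_1$.
This proves (a).

If (b) fails, then some reduced path $\gamma$ in $\Lambda$ has the same ends and the same label as a meridian edge $m$.
If $m$ is old, this label lies in $W_1$.
Then $\gamma$ consists of old edges by Claim \ref{survive}, contrary to (b) for $H_1$.
So we may assume that $m$ runs from $k^{\Out}$ to $k^{\In}$ and has label $r^{-1}$.
By Claim \ref{survive}, $\gamma$ contains exactly one new edge $e$, and this is its last edge because $\gamma$ ends at an in-vertex.
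Writing $\gamma=\delta e$ and comparing labels, we see that the closed path $\delta\mu_e$ in $\widehat\Gamma_1$ has word $1$.
By (b) and (a) for $H_1$, both $\mu_e$ and $\delta$ are empty.
Thus the segment $e$ joins $k$ to itself, contrary to adequacy.
\end{proof}

\section{Proofs of Theorems}

We recall a standard consequence of van Kampen's theorem and the normal forms for amalgamated products and HNN extensions \cite{SW}.
Suppose that a compact connected manifold is divided into pieces by a properly embedded two-sided surface $S$, each component of which is $\pi_1$-injective in the pieces on both sides.
Then every piece is $\pi_1$-injective in the manifold.
In the universal cover, the components of the preimages of the pieces are simply connected, and they are the vertices of a tree whose edges are the components of the preimage of $S$.

\begin{proof}[Proof of Theorem \ref{main}]
Each component of $\widetilde F$ is $\pi_1$-injective in $M$ by Lemmas \ref{words} and \ref{key}(a), and in $N$ because it covers $F_\sigma$.
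Hence $N$, and so $F_\sigma$, is $\pi_1$-injective in $E(K)=M\cup N$.
Let $T$ be the tree of this decomposition.

On each torus of $\partial E(K)$, take a meridian circle $\mu$, based on $\partial F_\sigma$, whose meridian arc is one of those in Lemma \ref{words}.
By Lemmas \ref{words} and \ref{key}(b), this arc is not homotopic in $M$ into $\widetilde F$.
So each of its lifts joins two different components of the preimage of $\widetilde F$.
The same is true of a lifted fiber of $N$, since an $I$-bundle over a simply connected surface is trivial.
For $n\ne0$, a lift of $\mu^n$ therefore traces a nonempty reduced path in $T$, which cannot be closed.
Thus $\mu^n\notin\pi_1(F_\sigma)$ for $n\ne 0$.

Now let $\alpha$ be a path in $F_\sigma$ with ends in $\partial F_\sigma$ which is homotopic into $\partial E(K)$.
Each boundary torus meets $F_\sigma$ in a single longitude, so $\alpha\simeq\beta\mu^n\beta'$ for some $n$ and some paths $\beta,\beta'$ in $\partial F_\sigma$.
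Then $\mu^n\in\pi_1(F_\sigma)$, and so $n=0$.
By $\pi_1$-injectivity, $\alpha$ is homotopic to $\beta\beta'$ in $F_\sigma$.
Hence $F_\sigma$ is $\partial$-$\pi_1$-injective.

Finally, $F_\sigma$ meets $\mu$ exactly once.
So it does not separate $E(K)$, and it is not $\partial$-parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layer}]
The surface still meets $S^2$ in $H$.
Define $\widehat\Gamma$ and its words by pushing off the cores of the bands and recording the faces crossed, as in the proof of Lemma \ref{words}, so that this lemma still holds.
At a loop whose disk lies in $B_+$, the rules change as follows.
An edge $e$ leaving the loop starts on the side facing $e$ and loses its first letter $g(e)$.
An edge $e$ entering the loop ends on the side facing away from $e$, and gains as last letter the face across the loop from its terminal point.
A meridian edge has word $g^{-1}f$.

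Only the inductive step of Lemma \ref{key} has to be checked.
Reflection in $S^2$ changes all signs and replaces each letter by its inverse, so we may assume that the disk of $l$ lies in $B_-$.
For any other loop $k$ of $G_0$, the disk $\Delta_k$ is a face, since $H$ is connected and all segments at $k$ belong to $G_0$.
Moving the disk of $k$ from $B_+$ to $B_-$ interchanges the two vertices at $k$ and affects only the letters $\Delta_k^{\pm1}$.
In either position, these letters cancel in adjacent pairs around every closed path.
So we may assume that all disks of $G_0$ lie in $B_-$.
The word of a closed path is still a cyclic product of pairs $h^{-1}h'$ with $h,h'$ adjacent to the loop being passed.
Hence Step 1 gives the same list of labels, and Steps 2 and 3 and the proof of Theorem \ref{main} apply without change.
\end{proof}

\section{Problems}
We close with two problems suggested by the proof.

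\begin{enumerate}
\item Lemma \ref{key} concerns closed paths with at most one meridian edge.
Extend it to paths with more, so as to recover Kindred's lower bound \cite{K} for the essence of $F_\sigma$ by the length of a shortest cycle in $G_\sigma$.
\item Homogeneity enters only through Lemma \ref{corner}.
Find a diagrammatic description of the nonhomogeneous states for which Lemma \ref{key} holds.
\end{enumerate}

\end{document}
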